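\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\htop}{h_{\mathrm{top}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
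\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\title[Wild automorphisms of positive entropy]{Wild automorphisms of positive
entropy on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every dimension at least three, compact complex manifolds
with automorphisms that have positive topological entropy and leave no
non-empty proper analytic subset invariant. This answers a question of Jia and
Wang in the negative.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that a wild automorphism of a compact complex manifold
can have positive topological entropy, and that this happens in every dimension
$n\geq3$. Here an automorphism $f$ of $X$ is called \emph{wild} if $\emptyset$
and $X$ are the only analytic subsets $Z\subset X$ with $f(Z)=Z$.

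The notion is due to Reichstein, Rogalski and Zhang~\cite{RRZ}, who conjectured
that a projective variety with a wild automorphism is Abelian. Oguiso and
Zhang~\cite{OZ} singled out the weaker conjecture that such an automorphism has
zero entropy. Jia and Wang proved that wild automorphisms have zero entropy on
K\"ahler threefolds and on all compact complex spaces of dimension at most two,
where they found non-K\"ahler examples on Inoue surfaces,
see~\cite[Theorems~1.3 and~1.7]{JW}. They asked whether every wild automorphism
of a compact complex space has zero entropy~\cite[Question~1.6(2)]{JW}. Together
with their theorem, our examples show that this is true precisely in dimension
at most two.

We work first on the manifolds attached by Oeljeklaus and Toma~\cite{OT} to a
number field and a group $U$ of its units. The units outside $U$ act on these
manifolds, see~\cite{BV}, and we prove that a generic one is wild and has
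positive entropy as soon as the field has at least two complex places
(Theorem~\ref{Thm:wild}). In each dimension $n\geq3$ we even obtain a group
isomorphic to $\Z^{n-2}$ all of whose non-trivial elements have both properties
(Theorem~\ref{Thm:group}). The closest earlier work is the study of subvarieties
of these manifolds in~\cite{OV} and~\cite{OVV}, from which we take the use of an
exact semipositive form and of a density argument. Our manifolds may, however,
contain subvarieties of positive dimension.

We then show that two natural restrictions do not change the answer. In every
even dimension $n\geq4$ the entropy of a wild automorphism can be positive and
equal to the logarithm of its spectral radius on cohomology
(Theorem~\ref{Thm:cohomology}). In every dimension $n\geq6$ there is a manifold
$X$ with trivial tangent bundle on which every positive real number is the
entropy of a wild element of the identity component $\Aut^0(X)$
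(Theorem~\ref{Thm:parallelizable}).

None of these manifolds is K\"ahler, so the conjectures of~\cite{RRZ}
and~\cite{OZ} are not affected. We do not know whether there are simply-connected
examples, examples satisfying the $\partial\overline{\partial}$-lemma, or
examples all of whose orbits are dense for the usual topology.

\section{The construction}

The first two subsections contain general facts on invariant analytic subsets
and on entropy. In Section~\ref{Subs:OT} we recall the manifolds of Oeljeklaus
and Toma, and in Section~\ref{Subs:units} we define the automorphisms to be
studied, along with a metric adapted to them.

\subsection{Minimal invariant analytic subsets}

Let $f$ be an automorphism of a connected compact complex manifold $X$. A subset
$Z$ is \emph{invariant} if $f(Z)=Z$. By a \emph{minimal set} we mean a non-empty
invariant analytic subset which contains no smaller one.

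\begin{lem}\label{Lem:minimal}
Every non-empty invariant analytic subset contains a minimal set. In particular,
$f$ is wild if every minimal set equals $X$. A minimal set is a closed complex
submanifold whose connected components are permuted transitively by $f$.
\end{lem}

\begin{proof}
Decreasing sequences of analytic subsets of a compact manifold are stationary,
which gives the first two claims. The singular locus of a minimal set $Z$ is a
smaller invariant analytic subset, hence empty. The union of the images of one
component of $Z$ under the powers of $f$ is analytic and invariant, hence equal
to $Z$.
\end{proof}

The next lemma describes the tangent bundle of a minimal set when $f_*$ is
diagonal.

\begin{lem}\label{Lem:graph}
Suppose that $TX=L_1\oplus\dotsb\oplus L_n$ is a sum of $f$-invariant
holomorphic line bundles, and that each $L_j$ carries a Hermitian norm which
$f_*$ multiplies by a constant $e^{\chi_j}$. Let $Z$ be a minimal set. Then
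there are a subset $I\subset\{1,\dotsc,n\}$ and holomorphic bundle maps
\begin{equation*}
\varphi_{jk}\colon L_k|_Z\to L_j|_Z,\qquad k\in I,\ j\notin I,
\end{equation*}
such that $TZ$ is the graph of
$(\varphi_{jk})\colon\bigoplus_{k\in I}L_k|_Z\to\bigoplus_{j\notin I}L_j|_Z$.
If $\varphi_{jk}$ is not identically zero, then it vanishes nowhere and
$\chi_j=\chi_k$.
\end{lem}

\begin{proof}
Fix $x_0\in Z$ and choose $I$ such that the projection
$TZ\to\bigoplus_{k\in I}L_k|_Z$ is bijective at $x_0$. Since the projection
commutes with $f_*$, the zero set of its determinant is an invariant analytic
subset of $Z$. It does not contain $x_0$, so it is empty. Thus $TZ$ is a graph
as claimed.

The invariance of $TZ$ gives
$\varphi_{jk}(f(x))\circ f_*=f_*\circ\varphi_{jk}(x)$, and therefore
\begin{equation*}
\lVert\varphi_{jk}(f(x))\rVert=e^{\chi_j-\chi_k}\lVert\varphi_{jk}(x)\rVert
\end{equation*}
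for all $x\in Z$. Hence the zero set of $\varphi_{jk}$ is invariant, so it is
empty or equal to $Z$. If it is empty, we get $\chi_j=\chi_k$ by taking the
maximum over $Z$ on both sides.
\end{proof}

\subsection{Maps with constant Lyapunov exponents}

All entropies in this paper are computed by means of the following standard
fact.

\begin{lem}\label{Lem:entropy}
Let $f$ be a smooth diffeomorphism of a compact manifold which preserves a
smooth volume form. Suppose that the Lyapunov exponents of $f$, counted with
their real multiplicities, are the same at all points. Then $\htop(f)$ is the
sum of the positive exponents.
\end{lem}

\begin{proof}
By Ruelle's inequality~\cite{Rue} this sum bounds the entropy of every invariant
probability measure from above. By Pesin's formula~\cite{Pes} it equals the
entropy of the normalized volume. The variational principle gives the claim.
\end{proof}

\subsection{Oeljeklaus--Toma manifolds}\label{Subs:OT}

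Let $K$ be a number field with $s\geq1$ real embeddings
$\sigma_1,\dotsc,\sigma_s$ and $t\geq1$ pairs of complex conjugate non-real
embeddings. Put $n:=s+t$ and choose representatives
$\sigma_{s+1},\dotsc,\sigma_n$ of these pairs. The map
$\sigma=(\sigma_1,\dotsc,\sigma_n)$ embeds the ring of integers $\OO_K$ as a
lattice in $V:=\R^s\times\C^t$.

We denote by $\OO_K^{*,+}$ the group of units which are positive under all real
embeddings. It is torsion-free because $s\geq1$. By Dirichlet's theorem, the map
$\ell=(\ell_1,\dotsc,\ell_n)$ with $\ell_j(v):=\log\lvert\sigma_j(v)\rvert$
identifies it with a lattice in the hyperplane
\begin{equation*}
E:=\bigl\{\xi\in\R^n;\ \xi_1+\dotsb+\xi_s+2(\xi_{s+1}+\dotsb+\xi_n)=0\bigr\}.
\end{equation*}
A subgroup $U\subset\OO_K^{*,+}$ is \emph{admissible} if
$(\ell_1,\dotsc,\ell_s)$ maps it isomorphically onto a lattice in $\R^s$. Let
$\HH$ be the upper half plane. For admissible $U$, the group
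$\Gamma:=U\ltimes\OO_K$ acts on $D:=\HH^s\times\C^t$ by
\begin{equation*}
(u,a)\cdot(z_1,\dotsc,z_n):=
\bigl(\sigma_1(u)z_1+\sigma_1(a),\dotsc,\sigma_n(u)z_n+\sigma_n(a)\bigr).
\end{equation*}
It is shown in~\cite{OT} that this action is free and properly discontinuous,
and that the quotient $X=X(K,U):=\Gamma\backslash D$ is a compact non-K\"ahler
manifold. We write $\wt{Z}$ for the preimage in $D$ of a subset $Z\subset X$.

Since the linear parts of the elements of $\Gamma$ are diagonal, the fields
$\partial/\partial z_j$ span holomorphic line bundles $L_j$ on $X$ with
$TX=L_1\oplus\dotsb\oplus L_n$. For $i\leq s$ let $x_i$ and $y_i$ be the real
and imaginary parts of $z_i$. The forms $dx_i/y_i$ are $\Gamma$-invariant. As
in~\cite{OV}, we obtain on $X$ the exact semipositive $(1,1)$-form
\begin{equation*}
\omega:=d\Bigl(\sum_{i=1}^s\frac{dx_i}{y_i}\Bigr)
=\sum_{i=1}^s\frac{dx_i\wedge dy_i}{y_i^2},
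\end{equation*}
whose kernel is $L_{s+1}\oplus\dotsb\oplus L_n$.

\subsection{Automorphisms associated with units}\label{Subs:units}

For $v\in\OO_K^{*,+}$ the map
$R_v(z):=\bigl(\sigma_1(v)z_1,\dotsc,\sigma_n(v)z_n\bigr)$ preserves $D$ and
conjugates $(u,a)\in\Gamma$ to $(u,va)$. It therefore induces an automorphism
$f_v$ of $X$, and $v\mapsto f_v$ is a group homomorphism. These automorphisms
appear in the description of $\Aut(X)$ by Braunling and Vuletescu~\cite{BV}. On
a different class of solv-manifolds, Miebach and Oeljeklaus observed that
automorphisms induced by units can be hyperbolic along a holomorphic foliation,
see~\cite[Sections~3.3 and~3.4]{MO}. We shall need the same phenomenon here.

Since $U$ is admissible, there are unique real numbers $b_{ji}$ such that
$\ell_j(u)=\sum_{i=1}^sb_{ji}\ell_i(u)$ for all $u\in U$ and $1\leq j\leq n$.
We set
\begin{equation*}
\psi_j:=\sum_{i=1}^sb_{ji}\log y_i\qquad\text{and}\qquad
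\chi_j(v):=\ell_j(v)-\sum_{i=1}^sb_{ji}\ell_i(v).
\end{equation*}
Then $\psi_j\circ R_v=\psi_j+\ell_j(v)-\chi_j(v)$, and consequently
\begin{equation}\label{Eqn:scaling}
R_v^*\bigl(e^{-2\psi_j}\lvert dz_j\rvert^2\bigr)
=e^{2\chi_j(v)}\,e^{-2\psi_j}\lvert dz_j\rvert^2.
\end{equation}
The homomorphisms $\chi_j$ vanish on $U$, and the translations in $\Gamma$
preserve the functions $y_i$. Hence $e^{-\psi_j}\lvert dz_j\rvert$ defines a
Hermitian norm on $L_j$. By~\eqref{Eqn:scaling}, the automorphism $f_v$
satisfies the hypothesis of Lemma~\ref{Lem:graph} with $\chi_j=\chi_j(v)$.

The vector $\chi(v):=\bigl(\chi_1(v),\dotsc,\chi_n(v)\bigr)$ is the image of
$\ell(v)$ under the projection of $\R^n$ onto $\{0\}\times\R^t$ along the span
of $\ell(U)$. This span lies in $E$, so the projection maps $E$ onto
\begin{equation*}
E_0:=\bigl\{\xi\in\R^n;\ \xi_1=\dotsb=\xi_s=0,\
\xi_{s+1}+\dotsb+\xi_n=0\bigr\}.
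\end{equation*}

\begin{defn}
A unit $v\in\OO_K^{*,+}$ is called \emph{regular} if the numbers
$\chi_{s+1}(v),\dotsc,\chi_n(v)$ are non-zero and pairwise distinct.
\end{defn}

\begin{lem}\label{Lem:regular}
The group $\chi(\OO_K^{*,+})$ is a lattice in $E_0\cong\R^{t-1}$. If $t\geq2$,
regular units exist.
\end{lem}

\begin{proof}
This group spans $E_0$ because $\ell(\OO_K^{*,+})$ spans $E$. It is a quotient
of the finitely generated group $\OO_K^{*,+}/U$, which has rank $t-1$. Hence it
is a lattice. If $t\geq2$, none of the linear forms $\xi_j$ and $\xi_j-\xi_k$
with $j,k>s$ and $j\neq k$ vanishes identically on $E_0$. A lattice is not
contained in a finite union of hyperplanes, and the second claim follows.
\end{proof}

\section{Properties of the automorphisms}

We keep the notation $X=X(K,U)$. After computing the entropy of $f_v$, we prove
that $f_v$ is wild whenever $v$ is regular. We then specialize the pair $(K,U)$
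in two ways.

\subsection{Entropy and periodic points}

Both are governed by the vector $\chi(v)$.

\begin{prop}\label{Prop:entropy}
For every $v\in\OO_K^{*,+}$ we have
\begin{equation*}
\htop(f_v)=\sum_{j=s+1}^n\lvert\chi_j(v)\rvert.
\end{equation*}
If $\chi(v)\neq0$, then $f_v$ has positive entropy and no periodic point.
\end{prop}

\begin{proof}
Equip $TX$ with the orthogonal sum of the norms on the $L_j$. Since
$\sum_j\chi_j(v)=0$, equation~\eqref{Eqn:scaling} shows that $f_v$ preserves the
associated volume form. It also shows that the Lyapunov exponents at every point
are $\chi_1(v),\dotsc,\chi_n(v)$, each counted twice. By
Lemma~\ref{Lem:entropy} the entropy is
$2\sum_j\max(\chi_j(v),0)=\sum_j\lvert\chi_j(v)\rvert$.

Suppose that $f_v^m$ has a fixed point for some $m\geq1$. Then
$R_{v^m}(z)=(u,a)\cdot z$ for some $z\in D$ and $(u,a)\in\Gamma$. Comparing the
imaginary parts of the first coordinates we find $\sigma_1(v^m)=\sigma_1(u)$.
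Thus $v^m=u$ and $\chi(v)=0$.
\end{proof}

\subsection{A density property of the coordinate lines}

Density statements of the following kind go back to~\cite{OT} and~\cite{OV}. We
need one for a single complex coordinate.

\begin{prop}\label{Prop:dense}
Let $Z\subset X$ be a non-empty closed complex submanifold. If
$L_k|_Z\subset TZ$ for some $k>s$, then $Z=X$.
\end{prop}

\begin{proof}
Let $V_k\subset V$ be the complex line on which all coordinates except the
$k$-th vanish. Every character of $V$ which is trivial on $\sigma(\OO_K)$ has
the form
\begin{equation*}
\zeta\mapsto\exp\Bigl(2\pi\sqrt{-1}\,\Bigl(\sum_{i\leq s}\sigma_i(c)\zeta_i
+2\operatorname{Re}\sum_{j>s}\sigma_j(c)\zeta_j\Bigr)\Bigr),
\end{equation*}
where $c$ belongs to the inverse different of $K$. If it is also trivial on
$V_k$, then $\sigma_k(c)=0$, so $c=0$. Therefore $\sigma(\OO_K)+V_k$ is dense
in $V$.

The complete vector field $\partial/\partial z_k$ is tangent to the closed
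submanifold $\wt{Z}$ of $D$. Hence $\wt{Z}$ is stable under translation by
$V_k$. It is also stable under $\sigma(\OO_K)$, and consequently under $V$. In
particular it contains $p+\R^n$ for every $p\in\wt{Z}$. A germ of holomorphic
function at $p$ which vanishes on $p+\R^n$ is zero. Thus $\wt{Z}$ is open as
well as closed in $D$.
\end{proof}

\subsection{Wildness}

We can now answer the question of Jia and Wang.

\begin{thm}\label{Thm:wild}
If $v$ is a regular unit, then $f_v$ is wild and has positive entropy. In
particular, every Oeljeklaus--Toma manifold with $t\geq2$ admits a wild
automorphism of positive entropy.
\end{thm}

The first step of the proof will be used twice.

\begin{lem}\label{Lem:index}
Suppose that $\chi(v)\neq0$. Let $Z$ be a minimal set of $f_v$ and let $I$ be as
in Lemma~\ref{Lem:graph}. Then $\dim Z\geq1$, and $I$ contains an index $k>s$.
\end{lem}

\begin{proof}
Since $f_v$ has no periodic point, $Z$ is not finite, so $d:=\dim Z\geq1$. If
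$I\subset\{1,\dotsc,s\}$, then $TZ$ meets the kernel of $\omega$ only in the
zero section. Hence $\omega|_Z$ is positive definite and $\int_Z\omega^d>0$.
This contradicts Stokes' theorem, because $\omega$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:wild}]
The entropy is positive by Proposition~\ref{Prop:entropy}. Let $Z$ be a minimal
set and let $k\in I$ be the index given by Lemma~\ref{Lem:index}. Since $v$ is
regular and $\chi_1(v)=\dotsb=\chi_s(v)=0$, we have $\chi_j(v)\neq\chi_k(v)$ for
all $j\neq k$. Lemma~\ref{Lem:graph} yields $\varphi_{jk}=0$ for all
$j\notin I$, which means that $L_k|_Z\subset TZ$. By
Proposition~\ref{Prop:dense} we get $Z=X$, so $f_v$ is wild. The last assertion
follows from Lemma~\ref{Lem:regular}.
\end{proof}

\subsection{Groups of wild automorphisms in the case $s=1$}

For fields with one real place, a suitable choice of $U$ makes the regularity of
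$v$ unnecessary.

\begin{thm}\label{Thm:group}
For every $n\geq3$ there are a compact complex manifold $X$ of dimension $n$ and
a subgroup of $\Aut(X)$ isomorphic to $\Z^{n-2}$ all of whose non-trivial
elements are wild and have positive entropy.
\end{thm}

\begin{proof}
The field $K=\Q\bigl(2^{1/(2n-1)}\bigr)$ has $s=1$ and $t=n-1$. None of the
forms $\xi_j-\xi_k$ with $j\neq k$, nor the form $\xi_1$, vanishes identically
on $E$. We can therefore choose $u\in\OO_K^{*,+}$ such that $\ell_1(u)\neq0$ and
$\ell_1(u),\dotsc,\ell_n(u)$ are pairwise distinct. The group
$U:=\langle u\rangle$ is admissible, and the numbers
$b_{j1}=\ell_j(u)/\ell_1(u)$ are pairwise distinct. Let $X=X(K,U)$.

By Lemma~\ref{Lem:regular}, the map $\chi$ is injective on some subgroup of
$\OO_K^{*,+}$ isomorphic to $\Z^{n-2}$. In view of
Proposition~\ref{Prop:entropy}, it suffices to show that $f_v$ is wild whenever
$\chi(v)\neq0$. Let $Z$ be a minimal set of such an $f_v$ and let $k\in I$ be
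given by Lemma~\ref{Lem:index}. As before, we only have to prove that
$\varphi_{jk}=0$ for all $j\notin I$.

Otherwise some $\varphi_{jk}$ vanishes nowhere. On $\wt{Z}$ it sends
$\partial/\partial z_k$ to $q\,\partial/\partial z_j$, where $q$ is a
holomorphic function without zeros, and we have
\begin{equation*}
\log\lVert\varphi_{jk}\rVert=\log\lvert q\rvert+(b_{k1}-b_{j1})\log y_1.
\end{equation*}
The left-hand side is a smooth function on $Z$. Since $\log\lvert q\rvert$ is
pluriharmonic and $\sqrt{-1}\,\partial\overline{\partial}\log y_1=-\omega/2$,
its Levi form is a non-zero constant multiple of $\omega|_Z$. Thus this function
or its negative is plurisubharmonic on the compact manifold $Z$. It is therefore
locally constant, and $\omega|_Z=0$.

It follows that $z_1$ is constant on any connected component $Z'$ of $\wt{Z}$.
An element $(u',a)\in\Gamma$ which stabilizes $Z'$ satisfies
$\sigma_1(u')z_1+\sigma_1(a)=z_1$ for this value $z_1\in\HH$, whence $u'=1$ and
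$a=0$. So $Z'$ is mapped isomorphically onto a component of $Z$. It is then a
compact complex submanifold of $D\subset\C^n$, hence a point. This contradicts
$\dim Z\geq1$.
\end{proof}

\begin{rem}
In this proof every non-trivial element of $U$ generates $K$. The equality $Z=X$
can therefore also be deduced from the theorem of~\cite{OVV} that such an
$X(K,U)$ has no proper subvariety of positive dimension.
\end{rem}

Combining Theorem~\ref{Thm:group} with~\cite[Theorem~1.3]{JW}, which says that
wild automorphisms have zero entropy in dimension at most two, we obtain the
following.

\begin{cor}
A compact complex space of dimension $n$ with a wild automorphism of positive
entropy exists if and only if $n\geq3$.
\end{cor}

\begin{ex}
Let $K=\Q(\theta)$ with $\theta^5=\theta+1$, so that $s=1$ and $t=2$. Both
$\theta$ and $\theta-1$ belong to $\OO_K^{*,+}$, and
\begin{equation*}
\ell(\theta)\approx(0.155,\ 0.094,\ -0.172),\qquad
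\ell(\theta-1)\approx(-1.788,\ 0.306,\ 0.588).
\end{equation*}
These vectors are not proportional, so $\theta-1$ is regular for
$U=\langle\theta\rangle$. It induces a wild automorphism of the threefold
$X(K,U)$, whose entropy is approximately $2.8$.
\end{ex}

\subsection{The action on cohomology}

On a compact K\"ahler manifold the entropy of an automorphism $f$ equals
$\log\rho(f)$, where $\rho(f)$ is the spectral radius of $f^*$ on $H^*(X,\C)$.
In general one only has Yomdin's inequality $\log\rho(f)\leq\htop(f)$,
see~\cite{Yom}. One might therefore still hope that $\rho(f)=1$ for wild $f$.

To see that this fails, we take for $U$ the kernel of a relative norm. A choice
of this kind is made in~\cite[Section~2.4]{MO} for quadratic extensions. We use
cubic extensions, which lead to manifolds of the pluriclosed type studied
in~\cite{ADOS}.

\begin{thm}\label{Thm:cohomology}
For every even $n\geq4$ there is a compact complex manifold of dimension $n$
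with a wild automorphism $f$ such that $\htop(f)=\log\rho(f)>0$.
\end{thm}

\begin{proof}
Write $n=2s$. Let $F$ be a totally real field of degree $s\geq2$ with embeddings
$\tau_1,\dotsc,\tau_s$. It contains no cube root of $2$, so $K:=F(\sqrt[3]{2})$
has degree $3$ over $F$. Each $\tau_i$ extends to one real embedding $\sigma_i$
and to one pair of non-real embeddings. In this pair we let $\sigma_{s+i}$ be
the one which sends $\sqrt[3]{2}$ to $e^{2\pi\sqrt{-1}/3}\sqrt[3]{2}$. Thus
$t=s$.

Let $U$ be the kernel of the norm $N_{K/F}\colon\OO_K^{*,+}\to\OO_F^*$. The
image of the norm contains the cubes of all totally positive units of $F$, so it
has rank $s-1$. Hence $U$ has rank $(2s-1)-(s-1)=s$, and $\ell(U)$ is a lattice
in the $s$-dimensional space
\begin{equation*}
\bigl\{\xi\in\R^{2s};\ \xi_i+2\xi_{s+i}=0\text{ for }1\leq i\leq s\bigr\}.
\end{equation*}
This space projects isomorphically onto the first $s$ coordinates. Therefore $U$
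is admissible and $\chi_{s+i}=\ell_{s+i}+\frac12\ell_i$.

By Dirichlet's theorem there is a totally positive unit $\varepsilon$ of $F$ for
which the numbers $\log\tau_i(\varepsilon)$ are non-zero and pairwise distinct.
Since $\chi_{s+i}(\varepsilon)=\frac32\log\tau_i(\varepsilon)$, this unit is
regular, and $f:=f_\varepsilon$ is a wild automorphism of $X=X(K,U)$. With
$J:=\{i;\ \tau_i(\varepsilon)>1\}$, Proposition~\ref{Prop:entropy} gives
\begin{equation*}
\htop(f)=3\sum_{i\in J}\log\tau_i(\varepsilon)>0.
\end{equation*}

Because $\sigma_i(u)\lvert\sigma_{s+i}(u)\rvert^2=1$ for $u\in U$, the closed
form
\begin{equation*}
\eta:=\bigwedge_{i\in J}\bigl(dx_i\wedge dz_{s+i}\wedge
d\overline{z}_{s+i}\bigr)
\end{equation*}
descends to $X$. Its pull-back to the real torus
$\OO_K\backslash\{y_1=\dotsb=y_s=1\}$ is a non-zero form with constant
coefficients. Hence its class in $H^*(X,\C)$ is non-zero. Finally,
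$f^*\eta=\prod_{i\in J}\tau_i(\varepsilon)^3\,\eta$. This shows that
$\log\rho(f)\geq\htop(f)$, and Yomdin's inequality gives equality.
\end{proof}

\begin{rem}
These manifolds do contain proper subvarieties of positive dimension. For
$K_0=\Q(\sqrt[3]{2})$ we have $\OO_{K_0}^{*,+}\subset U$, and the diagonal map
$\HH\times\C\to\HH^s\times\C^s$ induces an immersion of the Inoue surface
$X(K_0,\OO_{K_0}^{*,+})$ into $X$. By Theorem~\ref{Thm:wild} its image is not
periodic under $f$.
\end{rem}

\section{A variant with trivial tangent bundle}

On a space of Fujiki's class $\mathcal{C}$, a wild automorphism which lies in
the identity component of the automorphism group is a translation of a torus,
see~\cite[Section~3]{JW}. In this section we show that, outside this class, such
an automorphism can have any positive entropy. The number field is replaced by a
quaternion algebra.

\subsection{Lattices in $\SL(2,\C)\times\SL(2,\C)$}\label{Subs:lattices}

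Let $Q$ be a quaternion division algebra over a totally imaginary number field
of degree $4$. The two complex places embed the group of elements of reduced
norm $1$ in an order of $Q$ as an irreducible cocompact lattice in
$G_0:=\SL(2,\C)\times\SL(2,\C)$, see~\cite[Chapitre~IV]{Vig}. Let $\Gamma_0$ be
a subgroup of finite index in this lattice, and put
$X_0:=\Gamma_0\backslash G_0$.

We write $T$, $N^+$ and $N^-$ for the diagonal, upper unipotent and lower
unipotent subgroups of $\SL(2,\C)$, and $\lie{t}$, $\lie{n}^+$ and $\lie{n}^-$
for their Lie algebras. Subgroups of $G_0$ act on $X_0$ by right multiplication.

\begin{lem}\label{Lem:orbits}
The group $B:=T\times N^+$ acts freely on $X_0$. All orbits of each of the three
groups $N^+\times\{1\}$, $N^-\times\{1\}$ and $\{1\}\times N^+$ are dense in
$X_0$.
\end{lem}

\begin{proof}
If $\gamma\in\Gamma_0$ is conjugate to an element of $B$, its second component
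is unipotent. Then $(\gamma-1)^2=0$ in the division algebra $Q$, so $\gamma=1$.
This proves the first claim.

For the second we use two known theorems. Let $b\in G_0$ be a semisimple element
with unbounded powers. Since $\Gamma_0$ is irreducible, translation by $b$ is
mixing on $X_0$ by Moore's theorem~\cite{Moo}. Since $X_0$ is compact, the
theorem of Ellis and Perrizo~\cite{EP} then says that every orbit of the
horospherical subgroup
\begin{equation*}
\bigl\{h\in G_0;\ b^{-m}hb^m\to1\text{ as }m\to+\infty\bigr\}
\end{equation*}
is dense. With $a=\diag(2,\frac12)$, the three groups in the statement are the
horospherical subgroups of $(a,1)$, $(a^{-1},1)$ and $(1,a)$.
\end{proof}

\subsection{Wild translations with prescribed entropy}

We translate by an element which is diagonal in the first factor and unipotent
in the second. The diagonal part produces entropy, while the unipotent part
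excludes compact invariant orbits of proper subgroups. The Gauss map used below
is a standard tool for subvarieties of tori and of parallelizable manifolds,
cf.~\cite{Win}.

\begin{thm}\label{Thm:parallelizable}
For every $n\geq6$ there is a compact complex manifold $X$ of dimension $n$ with
holomorphically trivial tangent bundle such that every real number $c>0$ is the
entropy of a wild automorphism $f\in\Aut^0(X)$.
\end{thm}

\begin{proof}
Let $A=\C^{n-6}/\Lambda$ be a complex torus, and choose $w\in\C^{n-6}$ such that
translation by $w$ has dense orbits in $A$. Put $G:=G_0\times\C^{n-6}$ and
\begin{equation*}
X:=(\Gamma_0\times\Lambda)\backslash G=X_0\times A.
\end{equation*}
Let $\nu$ be a non-zero element of $\lie{n}^+$, let $\lambda:=e^{c/4}$, and let
$f\in\Aut^0(X)$ be right multiplication by
\begin{equation*}
g:=\bigl(\diag(\lambda,\lambda^{-1}),\ \exp\nu,\ w\bigr)\in G.
\end{equation*}
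The left-invariant vector fields identify $TX$ with $X\times\lie{g}$, and $f_*$
acts on $\lie{g}$ by $\Ad(g^{-1})$. This operator has the simple eigenvalues
$\lambda^2$ and $\lambda^{-2}$, and all its other eigenvalues equal $1$. Since
$f$ preserves the Haar measure, Lemma~\ref{Lem:entropy} gives
$\htop(f)=4\log\lambda=c$.

Let $Z$ be a minimal set of $f$, of dimension $d\geq0$. Its Gauss map
\begin{equation*}
\Phi\colon Z\to\Gr(d,\lie{g}),\qquad\Phi(x):=T_xZ,
\end{equation*}
is holomorphic and satisfies $\Phi\circ f=\Ad(g^{-1})\circ\Phi$. By the theorems
of Remmert and Chow, $\Phi(Z)$ is a projective algebraic set. It is stable under
the Zariski closure of the group generated by $\Ad(g)$. This closure contains
the semisimple and unipotent parts of $\Ad(g)$, and hence equals the connected
Abelian group $\Ad(B)$. By Borel's fixed point theorem, $\Phi(Z)$ contains an
$\Ad(B)$-stable subspace $\lie{h}$. The analytic set $\Phi^{-1}(\lie{h})$ is
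non-empty and invariant, so $TZ=Z\times\lie{h}$.

The bracket of two vector fields tangent to $Z$ is tangent to $Z$, so $\lie{h}$
is a subalgebra. The corresponding connected complex Lie subgroup $H$ of $G$
preserves $Z$ and has open orbits in it. Thus the components of $Z$ are
$H$-orbits.

We claim that $\lie{h}$ contains one of the three lines
\begin{equation}\label{Eqn:lines}
\lie{n}^+\oplus0\oplus0,\qquad\lie{n}^-\oplus0\oplus0,\qquad
0\oplus\lie{n}^+\oplus0.
\end{equation}
Suppose that it does not. Being stable under $\Ad(T\times\{1\})$, the space
$\lie{h}$ is the sum of its intersections with the weight spaces of this group.
These are the first two lines in~\eqref{Eqn:lines} and
$\lie{t}\oplus\lie{sl}(2,\C)\oplus\C^{n-6}$, so $\lie{h}$ lies in the latter
space. Moreover, $\lie{h}$ is stable under $\ad(0,\nu,0)$. If the second
component of some element of $\lie{h}$ were not in $\lie{n}^+$, then applying
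$\ad(0,\nu,0)$ once or twice would produce a non-zero element of the third line.
Hence $H\subset B\times\C^{n-6}$.

By Lemma~\ref{Lem:orbits}, the stabilizer in $B\times\C^{n-6}$ of any point of
$X$ is $\Lambda$. Each component of $Z$ is therefore isomorphic to
$H/(H\cap\Lambda)$, so this quotient is compact. The holomorphic projection of
$H$ to the Stein group $B$ factors through it and is thus trivial. On the other
hand, some power $f^m$ with $m\geq1$ preserves a component of $Z$. Since
$g\in B\times\C^{n-6}$, this gives $g^m\in H\Lambda\subset\{1\}\times\C^{n-6}$,
which is impossible because $\lambda>1$. The claim is proved.

Consequently the closed set $Z$ is stable under one of the three groups of
Lemma~\ref{Lem:orbits}, whose orbits are dense in $X_0$. Hence $Z=X_0\times Z'$
for a non-empty closed subset $Z'$ of $A$. As $Z'$ is invariant under
translation by $w$, we have $Z'=A$. Thus $Z=X$, and $f$ is wild.
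\end{proof}

\end{document}
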